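\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\renewcommand{\labelenumi}{\upshape (\roman{enumi})}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cy}[1]{\mathsf{C}_{#1}}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}
\newcommand{\oh}[2]{\mathbf{O}_{#1}(#2)}
\newcommand{\la}{\langle}
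\newcommand{\ra}{\rangle}

\begin{document}

\title{Subgroups Detected by the Character Table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brauer's Problem 11 asks what the character table of a finite group says about the existence of subgroups. We prove that for every nonabelian finite group $X$ there are two groups with the same character table, exactly one of which has a subgroup isomorphic to $X$. Among the nontrivial groups of prime power order, the table detects precisely $\cy p$, $\cy p\times\cy p$ for odd $p$, $\cy4$ and $\cy4\times\cy2$. We also show that every finite group embeds in a group having the character table of a group whose elements of prime order commute. Even together with the power maps, the table detects no nonabelian simple group outside the family $\PSL_2(p)$.
\end{abstract}

\maketitle

\section{Introduction}

The groups $\mathsf D_8$ and $\mathsf Q_8$ have the same character table, although only one of them contains a four-group. By contrast, a theorem of G. Higman \cite[Theorem 8.21]{Is} shows that the table gives the primes dividing the order of each element, so it does decide whether there is a subgroup of order $15$, say. Problem 11 of R. Brauer's list \cite{B} asks where the boundary lies: what does the character table tell us about the existence of subgroups?

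There are positive answers for special kinds of subgroups. The table determines whether a Sylow subgroup is abelian and, if so, its isomorphism type \cite{KS}. It determines whether there are nilpotent or abelian Hall subgroups \cite{KS,Hall}, and whether a Sylow $p$-subgroup $P$ satisfies $|P:P'|=p^2$ \cite{NST,NS}. There are also necessary conditions for a character to be a permutation character \cite[Theorem 5.18]{Is}. R. Guralnick and G. Navarro, whose paper \cite{GN} is our starting point, found a new one: if $G$ has no nontrivial quotient of odd order and $H<G$, then some nonprincipal real character occurs in $(1_H)^G$ with odd multiplicity.

In the opposite direction there are particular examples. For instance, the split and the nonsplit extension of $\PSL_3(2)$ by its natural module have the same table, and the table determines neither the Frattini subgroup \cite{Ga} nor the derived length \cite{M1}.

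\medskip

We take Brauer's question literally. All groups are finite, unless they are groups of units of an algebra. Let us say that a group $X$ is {\sl detectable} if, whenever $G$ and $G^*$ have the same character table and $G$ has a subgroup isomorphic to $X$, so does $G^*$. We write $\cy n$ for a cyclic group of order $n$. This is our main result.

\begin{thmA}
Let $X$ be a finite group.
\begin{enumerate}
\item If $X$ is detectable, then $X$ is abelian, and each of its nontrivial Sylow subgroups is one of
$$\cy p,\qquad \cy p\times\cy p\ \ (p\text{ odd}),\qquad \cy4,\qquad \cy4\times\cy2 .$$
\item Conversely, a group as in {\rm (i)} is detectable if at most one of its Sylow subgroups has composite order.
\end{enumerate}
\end{thmA}

So no nonabelian group is detectable, and for groups of prime power order the answer is complete. The only groups that we leave undecided are those in (i) having at least two Sylow subgroups of composite order, the smallest being $\cy4\times\cy3\times\cy3$. The pairs of groups produced in the proof of (i) are solvable if $X$ is solvable, and they are $p$-groups if $X$ is a $p$-group.

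\medskip

The first step is to show that the table can confuse a split extension with one which is as far from splitting as possible.

\begin{thmB}
Let $X$ be a finite group and let $\pi$ be a set of primes. Then there is a finite group $\tilde X$, with an abelian normal $\pi$-subgroup $M$ and $\tilde X/M\cong X$, such that
\begin{enumerate}
\item $\tilde X$ and $M\rtimes X$ have the same character table, and
\item every element of $\tilde X$ whose order is a prime in $\pi$ lies in $M$.
\end{enumerate}
\end{thmB}

If $\pi$ consists of all primes, then the elements of prime order of $\tilde X$ commute. In particular $\tilde X$ has no subgroup $\mathsf S_3$ or $\mathsf A_4$ and no nonabelian simple subgroup, whatever $X$ may be. Theorem B quickly gives Theorem A(i) for groups which are not nilpotent. The $p$-groups are harder, because a copy of $X$ may lie largely inside $M$.

Brauer's question can also be asked about the orders of subgroups.

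\begin{corC}
If there is a nonsolvable group of order $n$, then there are two finite groups with the same character table, exactly one of which has a subgroup of order $n$.
\end{corC}

In practice a character table usually comes with its power maps. E. Dade \cite{Da} showed that these data still do not determine the group (see \cite{EM,ES} for further examples), but they do detect more subgroups. For example, $G$ contains $\mathsf A_5$ if and only if it has elements of orders $2$, $3$ and $5$ with product $1$, and this is decided by the class multiplication constants. Dihedral subgroups are found in the same way. Our last result shows that these cases are exceptional. We count the four-group as dihedral.

\begin{thmD}
Let $X$ be a finite group. Suppose that, for some prime $p$, the Sylow $p$-subgroups of $X/\oh pX$ are neither cyclic nor dihedral. Then there are two finite groups with the same character table and the same power maps, exactly one of which has a subgroup isomorphic to $X$.

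In particular, this holds for every nonabelian simple group which is not of the form $\PSL_2(r)$ with $r$ prime.
\end{thmD}

We do not know what happens for $\PSL_2(r)$ with $r\ge7$ prime. The last sentence of Theorem D uses the Gorenstein--Walter theorem. Nothing else in this paper depends on the classification of simple groups or on any part of it.

\medskip

Our construction has several antecedents. Multiplying some elements of a group by a root of a central element is the usual way of passing to an isoclinic group \cite{At}. The isocategorical groups of \cite{Dav,EG} are obtained, like ours, by changing an extension with abelian kernel inside the complex group algebra. S. Mattarei \cite{M2} proved that forming wreath products preserves equality of character tables, and Lemma \ref{closure} is a relative version of this. Finally, the way in which we induce extensions from subgroups is the standard one behind Shapiro's lemma.

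\section{Twists and Wreath Products}

By an {\sl extension of $H$ with kernel $A$} we mean a group $G$ with an abelian normal subgroup $A$, together with an identification of $G/A$ with $H$. Let $U$ be the group of units of $\CC A$. We extend characters linearly to group algebras. Then $t\mapsto(\lambda(t))_\lambda$ identifies $U$ with the group of functions $\Irr(A)\to\CC^\times$. Since $G$ normalizes $U$ and $U\cap G=A$, we have that $UG$ is a group of units of $\CC G$ with $UG/U=H$.

Let $G^*\le UG$ be such that $G^*\cap U=A$ and $UG^*=UG$. Thus $G^*$ is another extension of $H$ with kernel $A$, with the same action on $A$. We call $G^*$ a {\sl twist} of $G$ if every element of $G^*$ can be written as $tg$, where $t\in U$, $g\in G$ and
\begin{equation}\label{eq:twist}
\lambda(t)=1\quad\text{for all $g$-invariant }\lambda\in\Irr(A).
\end{equation}
We call $G^*$ a {\sl strong twist} if every element of $G^*$ is $U$-conjugate to an element of $G$. A strong twist is a twist, because $s^{-1}gs=tg$, where $t=s^{-1}gsg^{-1}$ satisfies (\ref{eq:twist}).

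\begin{lem}\label{table}
A twist $G^*$ of $G$ has the same character table as $G$. A strong twist also has the same power maps.
\end{lem}

\begin{proof}
Corresponding cosets of $A$ in $G$ and in $G^*$ span the same subspace of $\CC G$. Hence $G^*$ is a basis of $\CC G$, and the irreducible characters of $G^*$ are the restrictions of the $\chi\in\Irr(G)$.

In each coset of $A$ in $G^*$ choose one element $tg$, written as in (\ref{eq:twist}). Let $e_\lambda\in\CC A$ be the idempotent of $\lambda$. Then $\chi(e_\lambda g)=\chi(e_\lambda ge_\lambda)=0$ unless $\lambda$ is $g$-invariant. So, for $a\in A$,
$$\chi(atg)=\sum_\lambda\lambda(a)\lambda(t)\chi(e_\lambda g)=\chi(ag).$$
Thus $atg\mapsto ag$ is a bijection $G^*\to G$ preserving all character values. Since these values determine the conjugacy classes, the first assertion follows.

If $x^*\in G^*$ is $U$-conjugate to $x\in G$, then $\chi((x^*)^k)=\chi(x^k)$ for all $\chi$ and $k$. This gives the second assertion.
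\end{proof}

We write the elements of $G\wr\mathsf S_n$ as $(g_1,\dots,g_n)\sigma$, with the rule $\sigma(g_1,\dots,g_n)\sigma^{-1}=(g_{1\sigma},\dots,g_{n\sigma})$.

\begin{lem}\label{closure}
Let $G^*$ be a twist of $G$, with kernel $A$.
\begin{enumerate}
\item If $A\le L\le G$, then $G^*\cap UL$ is a twist of $L$.
\item If $L^*$ is a twist of a group $L$, then $G^*\times L^*$ is a twist of $G\times L$.
\item $G^*\wr\mathsf S_n$ is a twist of $G\wr\mathsf S_n$, with kernel $A^n$.
\end{enumerate}
The same statements hold for strong twists.
\end{lem}

\begin{proof}
Parts (i) and (ii) are immediate. For (iii), map $(UG)\wr\mathsf S_n$ into the units of $\CC[G\wr\mathsf S_n]$ by
$$(x_1,\dots,x_n)\sigma\mapsto(x_1\otimes\dots\otimes x_n)\sigma .$$
The kernel of this homomorphism lies in $U^n$, and the map is the identity on $A^n$. So it is injective on $G^*\wr\mathsf S_n$.

Let $w^*=(g_1^*,\dots,g_n^*)\sigma\in G^*\wr\mathsf S_n$. The cycles of $\sigma$ can be treated separately, so we assume that $\sigma=(1\,2\dots n)$. Write $g_1^*\cdots g_n^*=sg$, where $s\in U$ and $g\in G$ satisfy (\ref{eq:twist}). We can write $g_i^*=t_ig_i$ with $t_i\in U$, $g_i\in G$ and, after adjusting $g_n$ by an element of $A$, with $g_1\cdots g_n=g$. Put $y_i=g_1\cdots g_{i-1}$. Then $s=\prod_iy_it_iy_i^{-1}$, and
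$$w^*=(t_1\otimes\dots\otimes t_n)w,\qquad\text{where }w=(g_1,\dots,g_n)\sigma .$$
If $\lambda=\lambda_1\times\dots\times\lambda_n$ is $w$-invariant, then $\lambda_1$ is $g$-invariant and $\lambda_i(a)=\lambda_1(y_iay_i^{-1})$ for $a\in A$. Hence $\lambda(t_1\otimes\dots\otimes t_n)=\lambda_1(s)=1$, as required.

In the strong case choose $g$ so that $g_1^*\cdots g_n^*=u_1^{-1}gu_1$ for some $u_1\in U$. Define $u_{i+1}=g_i^{-1}u_ig_i^*\in U$. Then $u_{n+1}=u_1$, so $(u_1,\dots,u_n)$ conjugates $w$ to $w^*$.
\end{proof}

Now let $C\le H$ have index $n$, and choose right coset representatives $1=h_1,h_2,\dots,h_n$. For $h\in H$, write $h_ih=c_ih_{i\sigma}$ with $c_i\in C$. Then $h\mapsto(c_1,\dots,c_n)\sigma$ embeds $H$ in $C\wr\mathsf S_n$. If $E$ is an extension of $C$ with kernel $A$, let $\Ind_C^HE$ be the preimage of $H$ under $E\wr\mathsf S_n\to C\wr\mathsf S_n$. This is an extension of $H$ with kernel $A^n$. If $C$ is normal in $H$, then the preimage of $C$ lies in $E^n$.

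Given extensions $E_j$ of subgroups $C_j\le H$, we call the fibre product over $H$ of the groups $\Ind_{C_j}^HE_j$ the extension {\sl induced} by the $E_j$. Its kernel is a direct product of copies of their kernels.

\begin{lem}\label{induce}
Let $G$ be the extension of $H$ induced by the $E_j$.
\begin{enumerate}
\item Replacing each $E_j$ by a (strong) twist replaces $G$ by a (strong) twist.
\item If every $E_j$ splits, then $G$ splits.
\item For each $j$, the preimage of $C_j$ in $G$ has a homomorphism to $E_j$ inducing the identity on $C_j$.
\item Suppose that $H$ is a quotient of $X$. If the preimage of $C$ in $X$ embeds in $E$ by a map inducing the identity on $C$, then $X$ embeds in $\Ind_C^HE$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Lemma \ref{closure}, and (ii) is clear. For (iii), note that $C_j$ fixes the first coset, and take the first coordinate in $\Ind_{C_j}^HE_j$. For (iv), let $X_C$ be the preimage of $C$ and lift the $h_i$ to $X$. The composite of the embeddings $X\to X_C\wr\mathsf S_n\to E\wr\mathsf S_n$ has image in $\Ind_C^HE$.
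\end{proof}

It remains to produce some twists to start from.

\begin{lem}\label{root}
Let $A$ be an abelian normal subgroup of $G$, let $z\in A\cap\zent G$, and let $\mu:G\to\ZZ/m$ be a homomorphism which is zero on $A$. Suppose that $z\in[A,g]$ whenever $\mu(g)\ne0$. Then there is $t\in U$, central in $\CC G$, such that $t^m=z$ and
$$G^*=\{t^ig : g\in G,\ i\equiv\mu(g)\bmod m\}$$
is a twist of $G$.
\end{lem}

\begin{proof}
Let $\lambda(t)$ be an $m$th root of $\lambda(z)$, chosen to depend only on $\lambda(z)$ and to be $1$ when $\lambda(z)=1$. Then $t\in\CC\la z\ra$ is central, $G^*$ is a group, $G^*\cap U=A$ and $UG^*=UG$. If $\mu(g)=0$, then $t^ig\in G$. Otherwise every $g$-invariant $\lambda$ is trivial on $[A,g]$, and so $\lambda(t^i)=1$.
\end{proof}

When $\mu(g)=1$ we write $g^*=tg$, so that $(g^*)^m=zg^m$.

\begin{exa}\label{ex1}
Let $p$ be a prime. If $p$ is odd, let $A=\cy p\times\cy p$ and let $\theta$ be an automorphism of $A$ of order $p$. If $p=2$, let $A=\cy4$ and let $\theta$ be inversion. In both cases $[A,\theta]=\la z\ra$ has order $p$, and $aa^\theta\cdots a^{\theta^{p-1}}=1$ for all $a\in A$.

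Let $K$ be an elementary abelian $p$-group and let $\mu:K\to\ZZ/p$ be a nonzero homomorphism. Let $k\in K$ act on $A$ as $\theta^{\mu(k)}$. Lemma \ref{root} gives a twist $E(K,\mu)$ of $A\rtimes K$. If $\mu(k)\ne0$, then $(ak)^p=1$ for all $a\in A$. Therefore every element of $E(K,\mu)$ mapping to $k$ has order $p^2$.
\end{exa}

\begin{exa}\label{ex2}
Let $m=p$ if $p$ is odd, and $m=4$ if $p=2$. Let $C=\la c\ra$ have order $m$, and let $A$ be an $\FF_pC$-module on which all Jordan blocks of $c$ have size $m-1$. Since $m/p\le m-2$, we have
$$\cent Ac=(c-1)^{m-2}A\subseteq(c-1)^{m/p}A\subseteq[A,d]\qquad\text{for }1\ne d\in C .$$
So for any $z\in\cent Ac$, Lemma \ref{root} with $\mu(c)=1$ gives a twist $E(A,z)=A\la c^*\ra$ of $A\rtimes C$. The norm $1+c+\dots+c^{m-1}=(c-1)^{m-1}$ vanishes on $A$. Hence $(ac)^m=1$ and $(ac^*)^m=z$ for all $a\in A$.
\end{exa}

\section{Elements of Prime Order and Theorem B}

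\begin{proof}[Proof of Theorem B]
For each subgroup $C\le X$ whose order is a prime $p\in\pi$, choose an isomorphism $\mu:C\to\ZZ/p$. Let $\tilde X$ be the extension of $X$ induced by all of the groups $E(C,\mu)$ of Example \ref{ex1}, and let $M$ be its kernel. By Lemma \ref{induce}, $\tilde X$ is a twist of $M\rtimes X$, so (i) follows from Lemma \ref{table}.

Suppose that $y\in\tilde X\setminus M$ has order $p\in\pi$. Its image in $X$ generates one of our subgroups $C$. By Lemma \ref{induce}(iii), some element of order $p$ of $E(C,\mu)$ maps to a generator of $C$. This contradicts Example \ref{ex1}.
\end{proof}

The next observation will be used again in Section \ref{sec:power}.

\begin{lem}\label{op}
Let $\rho:\tilde X\to X$ be an epimorphism whose kernel is a $p$-group, and let $Y\le\tilde X$ be isomorphic to $X$. Then $Y\cap\rho^{-1}(\oh pX)=\oh pY$.
\end{lem}

\begin{proof}
The left side is a normal $p$-subgroup of $Y$, and its index is at most $|X:\oh pX|=|Y:\oh pY|$.
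\end{proof}

\begin{thm}\label{nilpotent}
A detectable group is nilpotent, and its Sylow subgroups are detectable.
\end{thm}

\begin{proof}
Let $X$ be detectable, and suppose that its Sylow $p$-subgroups are not normal. Take $\rho:\tilde X\to X$ from Theorem B, with $\pi=\{p\}$. Since $X\le M\rtimes X$, there is $Y\le\tilde X$ isomorphic to $X$. Let $y$ be a $p$-element of $Y\setminus\oh pY$ of least order. By Lemma \ref{op}, $\rho(y)$ is a $p$-element of $X\setminus\oh pX$. Its order is less than that of $y$, because $M$ contains the subgroup of order $p$ of $\la y\ra$. This is impossible, as $X\cong Y$.

Now write $X=P\times Q$, where $P$ is a $p$-group and $Q$ is a $p'$-group. Suppose that $P\le G$ and that $G^*$ has the same table as $G$. Then $G^*\times Q$ has the same table as $G\times Q$, and so contains a copy of $X$. The Sylow $p$-subgroup of this copy lies in $G^*$.
\end{proof}

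\begin{proof}[Proof of Corollary C]
Let $X_0$ be a nonsolvable group of order $n$. By P. Hall's solvability criterion, there is a prime $p$ such that $X_0$ has no $p$-complement. Define $X_{k+1}=\tilde X_k$ by Theorem B, with $\pi=\{p\}$. The kernel of $X_k\to X_0$ is a $p$-group. By Theorem B(ii) and induction, a $p$-element of $X_k$ with nontrivial image in $X_0$ has order at least $p^{k+1}$.

A subgroup $Y\le X_k$ of order $n$ has $p$-power index, and so does its image in $X_0$. This image is not a $p$-complement, so its order is divisible by $p$. Therefore $p^{k+1}\le n$.

Let $k$ be maximal such that $X_k$ has a subgroup of order $n$. Then $X_{k+1}$ has none, but it has the same table as a group $M\rtimes X_k$, which has one.
\end{proof}

\section{Groups of Prime Power Order and Theorem A}

In the next three lemmas $X$ is a nontrivial detectable $p$-group, $K=\Omega_1(X)$ is the subgroup generated by its elements of order $p$, and $H=X/K$. We first use twists which raise the orders of elements, and then twists which lower them.

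\begin{lem}\label{raise}
The group $K$ is elementary abelian. Let $x\in X$ with $x^p\in K$.
\begin{enumerate}
\item If $p$ is odd, then $[K,x,x]=1$. If $p=2$, then $[K,x]=1$.
\item If $xK$ is a nontrivial central element of $H$, then $x^p$ is a nontrivial central element of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem B, $X$ embeds in a group whose elements of order $p$ commute. So $K$ is elementary abelian.

Let $\tilde X$ be the extension of $X$ induced by the groups $E(K,\mu)$, for all nonzero $\mu:K\to\ZZ/p$. Let $M$ be its kernel and let $\tilde K$ be the preimage of $K$. Since $K$ is normal in $X$, the group $\tilde K$ lies in a direct product of copies of the $E(K,\mu)$. Hence $[M,\tilde K,\tilde K]=1$ if $p$ is odd, and $\tilde K$ centralizes $\Omega_1(M)$ if $p=2$. An element of order $p$ of $\tilde X$ lies in $\tilde K$. By Example \ref{ex1} and Lemma \ref{induce}(iii), its image in $K$ is killed by every $\mu$, so it lies in $M$.

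Now $\tilde X$ is a twist of $M\rtimes X$, so we may identify $X$ with a subgroup of $\tilde X$. Then $K\le\Omega_1(M)$. As $x^p\in M$, we have $x\in\tilde K$, and (i) follows.

By (i), $(kx^i)^p=x^{ip}$ for all $k\in K$ and all $i$. In the situation of (ii), the subgroup $K\la x\ra$ is normal in $X$, and therefore so is its set of $p$th powers $\la x^p\ra$. Since $x\notin K$, this subgroup has order $p$, and so it is central.
\end{proof}

\begin{lem}\label{lower}
Let $m=p$ if $p$ is odd, and $m=4$ if $p=2$. Then $H$ has no element $c$ of order $m$ with $c^{m/p}\in\zent H$. In particular, if $p$ is odd, then $X$ is elementary abelian.
\end{lem}

\begin{proof}
Suppose that $c$ is such an element, and let $C=\la c\ra$. By Lemma \ref{raise}(i), $(c-1)^2$ annihilates $K$. (If $p=2$, use that $(c-1)^2=c^2-1$ on $K$.) Since $2\le m-1$, we can embed $K$ in a module $A$ as in Example \ref{ex2}.

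Let $x\in X$ map to $c$, and put $z=x^m\in\cent Ac$. Sending $x$ to $c^*$ embeds $K\la x\ra$ in $E(A,z)$. By Lemma \ref{induce}, $X$ embeds in $\Ind_C^HE(A,z)$, which is a twist of
$$G=\Ind_C^H(A\rtimes C).$$
So $G$ has a subgroup $Y\cong X$. The kernel $M=A^n$ of $G$ is elementary abelian, so $Y\cap M\le\Omega_1(Y)$. Since $|Y|=|K||H|$ and $|\Omega_1(Y)|=|K|$, it follows that $Y\cap M=\Omega_1(Y)$ and $G=YM$.

Choose $y\in Y$ mapping to $c$. Lemma \ref{raise}(ii), applied to the element $y^{m/p}$ of $Y$, shows that $w=y^m$ is a nontrivial central element of $Y$. As $w\in M$, it is central in $G$. Its first coordinate has the form $(ac)^m$ with $a\in A$, and so is trivial. But $G$ permutes the $n$ factors of $M$ transitively. Hence $w=1$, a contradiction.
\end{proof}

\begin{lem}\label{two}
If $p=2$, then $X$ is abelian of exponent at most $4$.
\end{lem}

\begin{proof}
We first show that $H$ is elementary abelian. For each cyclic subgroup $C\le X$ of order $4$, take the extension $E(A,z)$ of $C$ from Example \ref{ex2}, with a single Jordan block and with $z$ nontrivial. In this group, every element mapping to a generator of $C$ has order $8$. Let $\tilde X$ be the extension of $X$ induced by all of these. Its kernel is elementary abelian, and by Lemma \ref{induce}(iii) its elements of order $4$ have images of order at most $2$ in $X$.

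As before, $X$ embeds in $\tilde X$. Composing with $\tilde X\to X$, we obtain an endomorphism $\phi$ of $X$ such that $\ker\phi\le K$, and $\phi(x)\in K$ whenever $x^4=1$. If $x^4=y^8=1$, then $\phi(y)^2\in K$, so $\phi(y)$ centralizes $\phi(x)$ by Lemma \ref{raise}(i). Thus $[x,y]\in K$. In other words, the elements of order at most $4$ of $H$ centralize all involutions of $H$. In particular $L=\Omega_1(H)$ is elementary abelian.

If $L<H$, choose $c\in H$ such that $cL$ is a central involution of $H/L$. Then $c$ has order $4$, and $L\la c\ra$ is an abelian normal subgroup whose squares form $\la c^2\ra$. So $c^2\in\zent H$, against Lemma \ref{lower}. Therefore $H$ is elementary abelian. Hence $X$ has exponent at most $4$, and $K\le\zent X$ by Lemma \ref{raise}(i).

Suppose now that $X$ is not abelian. If $c$ normalizes an abelian group $B$, let $N_c(B)$ be the subgroup $\{b^cb: b\in B\}$. An abelian subgroup $B$ of $X$ of largest order contains $K$, and so is normal. Among the pairs consisting of such a subgroup $B$ and an element $c\in X\setminus B$, choose one with $|N_c(B)|$ minimal. Then $z=c^2$ is a central involution. Take a homomorphism $\mu:X\to\ZZ/2$ with $\mu(B)=0$ and $\mu(c)=1$. Let $X$ act on a cyclic group $\la u\ra$ of order $4$, with $g$ inverting $u$ exactly when $\mu(g)=1$, and put
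$$G=(\la u\ra\rtimes X)/\la u^2z\ra .$$
Then $X\le G$, and $A=B\la u\ra$ is an abelian normal subgroup with $G/A\cong X/B$. If $\mu(g)=1$, then $[u,g]=z$. So Lemma \ref{root} gives a twist $G^*$ in which $(c^*)^2=zc^2=1$. Note that $N_c(A)=N_c(B)$, since $c$ inverts $u$.

Let $Y\le G^*$ be isomorphic to $X$. The abelian group $B_1=Y\cap A$ has order at least $|B|$. By the maximality of $|B|$, we have $|B_1|=|B|$ and $YA=G^*$. Thus $Y$ contains an element $c_1=c^*a$ with $a\in A$. Now $N_{c_1}(B_1)\le N_c(A)=N_c(B)$, and equality holds by the choice of $(B,c)$. Since $c_1^2=a^ca\in N_c(A)$, there is $b\in B_1$ with $(c_1b)^2=c_1^2b^{c_1}b=1$. So $Y$ has an involution outside $B_1$. But the involutions of $Y$ are central, and hence lie in $B_1$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A{\rm (i)}]
By Theorem \ref{nilpotent}, we may assume that $X$ is a nontrivial detectable $p$-group.

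Let $p$ be odd, so that $X=\cy p^r$ by Lemma \ref{lower}. Suppose that $r\ge3$. Let $A=\la b\ra\times\la z\ra\cong\cy{p^2}\times\cy p$, and let $G_0=A\rtimes\la a\ra$, where $a$ has order $p$, $b^a=bz$ and $z^a=z$. Then $\la a,b^p,z\ra\cong\cy p^3$. Lemma \ref{root} gives a twist $G_0^*$ with $(a^*)^p=z$. It is metacyclic, because $\la a^*\ra$ is normal. So $G_0\times\cy p^{r-3}$ contains $X$ and $G_0^*\times\cy p^{r-3}$ does not. Hence $r\le2$.

Let $p=2$, so that $X=\cy4^r\times\cy2^s$ by Lemma \ref{two}. Suppose that $s\ge2$, and put $D=\cy4^r\times\cy2^{s-2}$. Then $\mathsf D_8\times D$ contains $X$, while $\mathsf Q_8\times D$ has too small a $2$-rank to do so. Hence $s\le1$.

It remains to exclude $r\ge2$. Consider two groups of the form $B\rtimes\la u\ra$, where $u^2=1$. In $G_1$ we take $B=\cy4\times\cy4$, inverted by $u$. In $G_2$ we take $B=\cy2^2\times\cy2^2$, with $u$ interchanging the factors. In both groups $Z=\cent Bu$ is a four-group, the map $b\mapsto[b,u]$ induces an isomorphism $B/Z\to Z$, and $b^2\in\la[b,u]\ra$ for all $b\in B$. Also, $Z$ is both the centre and the derived subgroup, and the quotient by $Z$ is elementary abelian of order $8$.

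Each coset of $Z$ outside $B$ is a conjugacy class, and each nontrivial coset of $Z$ in $B$ consists of two classes. Over each nonprincipal $\zeta\in\Irr(Z)$ lie two irreducible characters, both induced from $B$. They equal $2\zeta$ on $Z$. Outside $Z$ they vanish except on the one coset $bZ\subseteq B$ with $\la[b,u]\ra=\ker\zeta$. Since $\zeta(b^2)=1$, their values on the two classes in $bZ$ are $2,-2$ and $-2,2$. So $G_1$ and $G_2$ have the same table.

An abelian subgroup of $G_2$ either lies in $B$ or has order at most $8$. Hence $G_2$ does not contain $\cy4\times\cy4$. Now suppose that $r\ge2$, and put $D=\cy4^{r-2}\times\cy2^s$. As $X\le G_1\times D$, there is a subgroup $Y\cong\cy4^r$ in $G_2\times D$. The squares in $Y$ form a group of rank $r$, and those in $D$ form a group of rank $r-2$. So at least four squares of $Y$ lie in $G_2$, and the projection of $Y$ to $G_2$ contains $\cy4\times\cy4$. This is the final contradiction.
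\end{proof}

We turn to the converse. For $p$-groups it also follows from \cite{KS} and \cite{NST}, but we give a direct argument. We need the following elementary fact.

\begin{lem}\label{no42}
A $2$-group $P$ has no subgroup $\cy4\times\cy2$ if and only if it is elementary abelian, cyclic, dihedral, semidihedral or generalized quaternion.
\end{lem}

\begin{proof}
In the listed groups every abelian subgroup is cyclic or elementary abelian. Conversely, suppose that $P$ has no subgroup $\cy4\times\cy2$. By \cite[Theorem 5.4.10]{Go}, we may assume that $P$ has a normal four-subgroup $V$. Then $E=\cent PV$ has index at most $2$ and has no element of order $4$.

If $P$ is not elementary abelian, take $x\in P\setminus E$ of order $4$. Then $\cent Ex=\la x^2\ra$. Since $x$ acts as an involution on the elementary abelian group $E$, we get $|E|\le|\cent Ex|^2=4$. So $P$ is nonabelian of order $8$.
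\end{proof}

\begin{proof}[Proof of Theorem A{\rm (ii)}]
The table of $G$ gives the orders of centralizers, the primes dividing the order of each element, and the class of the $p'$-part of each element \cite[Theorems 8.20 and 8.21]{Is}. By Galois conjugation, it also gives the class of $g^k$ when $k$ is prime to $|G|$. In particular, cyclic groups of squarefree order are detectable.

So let $X=X_p\times\cy r$, where $r$ is squarefree and prime to $p$, and where $X_p$ is $\cy p\times\cy p$ with $p$ odd, $\cy4$ or $\cy4\times\cy2$. Then $G$ contains $X$ if and only if $\cent Gy$ contains $X_p$ for some $p'$-element $y$ of order divisible by $r$. Fix such a $y$, let $L=\cent Gy$, and let $P$ be a Sylow $p$-subgroup of $L$, of order $p^a$. We may assume that $a\ge2$.

The map $x\mapsto xy$ matches the $L$-classes of $p$-elements of $L$ with the $G$-classes whose $p'$-part is the class of $y$. Also $\cent Lx=\cent G{xy}$. If $p\nmid k$, then $x^ky=(xy)^l$, where $l\equiv k\bmod|G|_p$ and $l\equiv1\bmod|G|_{p'}$. Hence, for each class of $p$-elements $x$ of $L$, the table gives $|\cent Lx|$ and the class of $x^k$. It therefore gives the number
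$$n(x)=\varphi(o(x))/|\norm L{\la x\ra}:\cent Lx|$$
of $L$-classes containing generators of $\la x\ra$, where $\varphi$ is Euler's function.

First, $P$ is cyclic if and only if $p^{a-1}$ divides some $n(x)$. Indeed, a generator of a cyclic $P$ has this property, and the property forces $o(x)=p^a$. This settles the case of odd $p$, in which every noncyclic $p$-group contains $\cy p\times\cy p$.

Let $p=2$. Then $\norm L{\la x\ra}/\cent Lx$ is a $2$-group. So $P$ is elementary abelian if and only if $|L:\cent Lx|$ is odd and $n(x)=1$ for all $2$-elements $x$. This settles the case $X_p=\cy4$.

Finally, suppose that $P$ is neither cyclic nor elementary abelian, so that $a\ge3$. By Lemma \ref{no42}, it is enough to prove the following claim: $P$ is dihedral, semidihedral or generalized quaternion if and only if there is a $2$-element $x\in L$ such that $|L:\cent Lx|$ is even, $n(x)=2^{a-3}$, and $x$ is $L$-conjugate to $x^k$ for some $k\equiv3\bmod4$.

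In the groups named, a generator of a cyclic maximal subgroup has these properties. Conversely, let $x$ be such an element. Then $P$ is nonabelian, which suffices if $a=3$. If $a\ge4$, then $o(x)\ge4$ and $x^k\ne x$. So $|\norm L{\la x\ra}:\cent Lx|\ge2$, and $o(x)\ge2^{a-1}$. It follows that a Sylow $2$-subgroup of $\norm L{\la x\ra}$ has order $2^a$, contains $\la x\ra$ with index $2$, and has an element sending $x$ to $x^k$. The claim follows from the list of $2$-groups with a cyclic maximal subgroup.
\end{proof}

\section{More on Power Maps}\label{sec:power}

To prove Theorem D we need strong twists. They come from nonsplit extensions having a module which imitates the permutation module on the cosets of a complement. As usual, $E_\lambda$ denotes the stabilizer of $\lambda$ in $E$.

\begin{lem}\label{phantom}
Let $E$ be an extension of $C$ with kernel $A$. Let $\cL\subseteq E$ be closed under conjugation and under taking powers, and assume that $\cL$ maps onto $C$. Suppose that every $\lambda\in\Irr(A)$ extends to a linear character $\hat\lambda$ of $E_\lambda$ which is trivial on $\cL\cap E_\lambda$. Then $E$ has a strong twist which splits over $A$.
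\end{lem}

\begin{proof}
Let $V$ be a $\CC E$-module affording $\sum\hat\lambda^E$, where $\lambda$ runs over representatives of the $E$-orbits on $\Irr(A)$. Then $V$ is a direct sum of one-dimensional $A$-eigenspaces $V_\lambda$, one for each $\lambda\in\Irr(A)$, and $\cL\cap E_\lambda$ acts trivially on $V_\lambda$. The group $UE$ acts on the set $V^\circ$ of vectors all of whose components are nonzero, and $U$ acts regularly. So the stabilizer $C^*$ of a vector of $V^\circ$ is a complement to $U$ in $UE$.

Let $\ell\in\cL$. If $\ell$ has a cycle of length $k$ on the spaces $V_\lambda$, then $\ell^k$ acts trivially on each space of the cycle. Hence $\ell$ fixes a vector of $V^\circ$, and so is $U$-conjugate to an element of $C^*$. Every element of $C^*$ arises in this way, since $\cL$ maps onto $C$. As $U$ centralizes $A$, it follows that $AC^*$ is a strong twist of $E$.
\end{proof}

\begin{pro}\label{local}
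Let $C$ be one of the $p$-groups
$$\cy p\times\cy p\ \ (p\text{ odd}),\qquad\cy4\times\cy2,\qquad\mathsf Q_8,\qquad\cy2^3 .$$
Then $C$ has a nonsplit extension $E$, with kernel an elementary abelian $p$-group, which has a split strong twist.
\end{pro}

\begin{proof}
In each case we construct $E$ and $\cL$ as in Lemma \ref{phantom}.

\smallskip

{\sl The first three groups.} There is a nonsplit central extension $\hat C$ of $C$ with kernel $Z=\la z\ra$ of order $p$, such that $z$ is not a $p$th power in $\hat C$. For $\cy p\times\cy p$, take the extraspecial group of order $p^3$ and exponent $p$. For $\cy4\times\cy2$ and $\mathsf Q_8$, take respectively
\begin{align*}
&\la a,b,z\mid a^4=b^2=z^2=1,\ [a,b]=z,\ z\text{ central}\ra,\\
&\la a,b\mid a^4=b^4=1,\ a^b=a^{-1}\ra\quad\text{with }z=a^2b^2 .
\end{align*}

For each subgroup $D\le C$ of order $p$, let $J_D$ be the indecomposable $\FF_pD$-module of dimension $2$, and identify its socle with $Z$. Let $A$ be the pushout of the induced module $\bigoplus_D\Ind_D^CJ_D$ along the summation map $\bigoplus_D\Ind_D^CZ\to Z$. Then $Z\le A$, and $z\in[A,D]$ for all $D$.

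We claim that $H^2(C,Z)\to H^2(C,A)$ is injective. Its kernel is the image of the connecting map from $H^1(C,A/Z)$, which factors through
$$\bigoplus_DH^2(C,\Ind_D^CZ)\to H^2(C,Z).$$
By Shapiro's lemma, this is the sum of the corestriction maps from the subgroups $D$ (see \cite[Chapter III]{Br}). Each $D$ lies in a subgroup $D_1$ of order $p^2$, and restriction $H^2(D_1,Z)\to H^2(D,Z)$ is surjective. Restriction followed by corestriction is multiplication by $p$, so corestriction from $D$ to $D_1$ is zero. This proves the claim.

Hence the extension $E=A\hat C$, with $A\cap\hat C=Z$, does not split. Let $\cL$ consist of $1$ and the $A$-conjugates of the elements of $\hat C\setminus Z$. It is closed under conjugation, and it is closed under powers because $z$ is not a $p$th power. If $\lambda(z)\ne1$, then no $D$ fixes $\lambda$, so $E_\lambda=A$ and $\cL\cap E_\lambda=\{1\}$. If $\lambda(z)=1$, then $\lambda$ extends to a linear character of $E_\lambda=A\hat C_\lambda$ which is trivial on $\hat C_\lambda$, and hence on $\cL\cap E_\lambda$.

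\smallskip

{\sl The group $C=\cy2^3$.} Let $\Delta$ be the graph whose vertices are the cosets of the subgroups of orders $2$ and $4$ of $C$, two being adjacent if one properly contains the other. It is connected, and $C$ acts on it. Let $V_0$ and $V_1$ be the $\FF_2$-spaces with bases the vertices and the edges, let $\partial:V_1\to V_0$ be the boundary map, and let $A=\ker\partial$. Fix a vertex $v$, and put
$$E=\{(\gamma,g)\in V_1\rtimes C:\ \partial\gamma=gv+v\}.$$
This is an extension of $C$ with kernel $A$. It acts on
$$T=\{x\in V_1:\ \partial x+v\text{ is a vertex}\}$$
by $x\mapsto gx+\gamma$. The map $x\mapsto\partial x+v$ from $T$ onto the vertices is equivariant, and its fibres are regular $A$-orbits. So the stabilizer of a point of $T$ maps isomorphically onto the stabilizer of the corresponding vertex. Let $\cL$ be the union of the stabilizers of the points of $T$. Then every subgroup of $C$ of order at most $4$ lifts to a subgroup of $E$ contained in $\cL$.

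Let $1\ne g\in C$. The vertices fixed by $g$ are the four cosets of $\la g\ra$ and the six unions of two of them. They span a connected subgraph, all of whose edges are fixed by $g$. Suppose that $\ell\in\cL$ maps to $g$ and fixes $x\in T$. Adding to $x$ paths in this subgraph, we see that $\ell$ fixes a point of $T$ above every vertex fixed by $g$. Therefore the elements of $\cL$ mapping to $g$ are all conjugate under $A$.

Now let $\lambda\in\Irr(A)$. If $|E_\lambda:A|\le4$, then $A$ has a complement in $E_\lambda$ which is contained in $\cL$. The extension of $\lambda$ which is trivial on this complement is trivial on $\cL\cap E_\lambda$. If $E_\lambda=E$, then $A/\ker\lambda$ is central in $E/\ker\lambda$. So the elements of $\cL$ above $g$ have a single image $\ell_g$ in this quotient. We have $\ell_g\ell_h=\ell_{gh}$, because $\la g,h\ra$ has order at most $4$. The $\ell_g$ thus form a complement to $A/\ker\lambda$, and again $\lambda$ extends as required.

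It remains to show that $E$ does not split. A splitting is a crossed homomorphism $\gamma:C\to V_1$ with $\partial\gamma(g)=gv+v$. The module $V_1$ has one summand $\FF_2[C/D]$ for each pair of subgroups $D<F$ of orders $2$ and $4$. Let $s_{D,F}$ be the sum of the four edges in this summand. Then $\partial s_{D,F}$ is the sum $s_D$ of the four cosets of $D$. By Shapiro's lemma, $H^1(C,\FF_2[C/D])$ has dimension $1$. It is spanned by the class of $g\mapsto\mu(g)s_{D,F}$, where $\mu:C\to\FF_2$ is any homomorphism which is nonzero on $D$.

Hence there is $y\in V_1$ such that $\gamma(g)+gy+y$ lies in the span of the $s_{D,F}$ for all $g$. Put $w=v+\partial y$. Then $w$ has coefficient sum $1$, and $gw+w$ lies in the span of the $s_D$. The component of $w$ in each summand $\FF_2[C/F]$ of $V_0$ is $C$-invariant, and so has coefficient sum $0$. Thus some component $w_D\in\FF_2[C/D]$ has coefficient sum $1$, and is a unit of this group algebra. From $(g+1)w_D\in\FF_2s_D$ we get $g+1\in\FF_2s_D$ for all $g\in C/D$. This is absurd, since $s_D$ has four terms.
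\end{proof}

Here is the analogue of Theorem B.

\begin{thm}\label{powerB}
Let $X$ be a finite group and let $p$ be a prime. Then $X$ has an extension $\tilde X$, with kernel an elementary abelian $p$-group $M$, such that
\begin{enumerate}
\item $\tilde X$ and $M\rtimes X$ have the same character table and power maps, and
\item every $p$-subgroup $S$ of $\tilde X$ with $S\cap M=1$ is cyclic or dihedral.
\end{enumerate}
\end{thm}

\begin{proof}
For each $p$-subgroup $C\le X$ of a type listed in Proposition \ref{local}, take the extension given there. Let $\tilde X$ be induced by all of these. Then (i) follows from Lemmas \ref{induce} and \ref{table}.

A $p$-group $S$ which is neither cyclic nor dihedral has a subgroup of one of the listed types. This is well known for odd $p$, and follows from Lemma \ref{no42} for $p=2$. If $S\le\tilde X$ and $S\cap M=1$, then this subgroup maps isomorphically onto one of our groups $C$. By Lemma \ref{induce}(iii), the extension chosen for $C$ splits, a contradiction.
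\end{proof}

\begin{proof}[Proof of Theorem D]
Take $\rho:\tilde X\to X$ from Theorem \ref{powerB}, and suppose that $Y\le\tilde X$ is isomorphic to $X$. Let $S$ be a $p$-subgroup of $Y$ of least order such that $S/(S\cap\oh pY)$ is neither cyclic nor dihedral. By Lemma \ref{op}, the subgroup $\rho(S)$ has the same property in $X$. So $|\rho(S)|\ge|S|$, and $S\cap M=1$. But then $S$ is cyclic or dihedral, and so are all of its quotients. This contradiction shows that $\tilde X$ does not contain $X$, whereas $M\rtimes X$ does.

Finally, let $X$ be a nonabelian simple group all of whose Sylow subgroups are cyclic or dihedral. Its Sylow $2$-subgroups are not cyclic, so by \cite{GW} it is $\mathsf A_7$ or $\PSL_2(q)$ with $q$ odd. As its Sylow subgroups of odd order are cyclic, $X\cong\PSL_2(q)$ with $q$ prime.
\end{proof}

We end by returning to permutation characters. Suppose that the Sylow $p$-subgroups of $X$ are neither cyclic nor dihedral, and let $\tilde X$ be as in Theorem \ref{powerB}. Let $\psi$ be the character of $\tilde X$ corresponding to $(1_X)^{M\rtimes X}$. Then $\psi$ satisfies every necessary condition for a transitive permutation character that can be stated in terms of the table and the power maps, such as the one in \cite{GN}. Yet $\psi$ is not a permutation character. Indeed, it contains the principal character once and restricts to the regular character of $M$, so a point stabilizer would be a complement to $M$, against Theorem \ref{powerB}(ii).

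\begin{thebibliography}{99}

\bibitem{Hall} A. Beltr\'an, M. J. Felipe, G. Malle, A. Moret\'o, G. Navarro, L. Sanus, R. Solomon and P. H. Tiep, Nilpotent and abelian Hall subgroups in finite groups, {\it Trans. Amer. Math. Soc.} {\bf 368} (2016), 2497--2513.

\bibitem{B} R. Brauer, Representations of finite groups, in: {\it Lectures on Modern Mathematics, Vol. I}, Wiley, New York, 1963, 133--175.

\bibitem{Br} K. S. Brown, {\it Cohomology of Groups}, Springer, New York, 1982.

\bibitem{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, {\it Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{Da} E. C. Dade, Answer to a question of R. Brauer, {\it J. Algebra} {\bf 1} (1964), 1--4.

\bibitem{Dav} A. A. Davydov, Galois algebras and monoidal functors between categories of representations of finite groups, {\it J. Algebra} {\bf 244} (2001), 273--301.

\bibitem{EM} B. Eick and J. M\"uller, On $p$-groups forming Brauer pairs, {\it J. Algebra} {\bf 304} (2006), 286--303.

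\bibitem{ES} B. Eick and H. Schanze, The group identification problem for $p$-groups of small order, arXiv:2603.09363.

\bibitem{EG} P. Etingof and S. Gelaki, Isocategorical groups, {\it Internat. Math. Res. Notices} (2001), no. 2, 59--76.

\bibitem{Ga} S. Garrison, Determining the Frattini subgroup from the character table, {\it Canad. J. Math.} {\bf 28} (1976), 560--567.

\bibitem{Go} D. Gorenstein, {\it Finite Groups}, Harper and Row, New York, 1968.

\bibitem{GW} D. Gorenstein and J. H. Walter, The characterization of finite groups with dihedral Sylow $2$-subgroups, I--III, {\it J. Algebra} {\bf 2} (1965), 85--151, 218--270, 354--393.

\bibitem{GN} R. Guralnick and G. Navarro, Real constituents of permutation characters, arXiv:2007.03026.

\bibitem{Is} I. M. Isaacs, {\it Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{KS} W. Kimmerle and R. Sandling, Group theoretic and group ring theoretic determination of certain Sylow and Hall subgroups and the resolution of a question of R. Brauer, {\it J. Algebra} {\bf 171} (1995), 329--346.

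\bibitem{M1} S. Mattarei, Character tables and metabelian groups, {\it J. London Math. Soc.} {\bf 46} (1992), 92--100.

\bibitem{M2} S. Mattarei, On character tables of wreath products, {\it J. Algebra} {\bf 175} (1995), 157--178.

\bibitem{NS} G. Navarro and B. Sambale, Characters, commutators and centers of Sylow subgroups, arXiv:2204.04407.

\bibitem{NST} G. Navarro, B. Sambale and P. H. Tiep, Characters and Sylow $2$-subgroup abelianization, {\it J. Pure Appl. Algebra} {\bf 222} (2018), 3721--3732.

\end{thebibliography}

\end{document}
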